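\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\1{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Relaxation to Equilibrium of Noncolliding\\ Random Walks in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a positive density of symmetric, finite-range, continuous-time
random walks on a $d$-dimensional torus, conditioned not to collide.
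For the simple walk in one dimension, determinantal formulas show that
equidistant configurations relax to the discrete sine process.
We prove the corresponding relaxation phenomenon in every dimension and at
every density, where no such formulas are available.
The stationary process is shown to have an infinite-particle limit, which is a
reversible Markov process determined by the density.
From every periodic configuration, and more generally from every periodic
strongly Rayleigh law, the local statistics approach this equilibrium in a time
that does not depend on the volume, with exponentially small probability of
deviation. The specific relative entropy tends to zero uniformly in the volume.
These results are derived from a factorization of the noncollision probability,
valid uniformly in the volume.
The proofs use path switching between two copies of the system and a
coefficient inequality for stable polynomials.
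\end{abstract}

\section{Introduction}

Let $d\ge1$, and let $J:\Z^d\to[0,\infty)$ be finitely supported with $J(0)=0$,
$J(z)=J(-z)$, and $J(z)>0$ for $|z|=1$. Put $J_0=\sum_zJ(z)$.
If $d=1$ we also assume that $J(r)>0$ for some $r\ge2$. The case left out is the
solvable one recalled below.
On the torus $\T_L=(\Z/L\Z)^d$, with $n=L^d$ sites, take $N$ independent
continuous-time random walks (RWs) that jump from $x$ to $y$ at rate $J(y-x)$.
They start at distinct sites, and $\tau$ is the first time two of them are at the
same site. Before $\tau$ the system is described by its occupation variables
$\eta_t\in\{0,1\}^{\T_L}$.

Let $b_x$ be the operator on $\ell^2(\{0,1\}^{\T_L})$ that removes a particle
from $x$, let $b_x^*$ be its adjoint, and put
\begin{equation}
A=\sum_{x,y}J(x-y)\,b_y^*b_x .
\end{equation}
The system killed at $\tau$ has transition matrix $e^{t(A-J_0N)}$.
Let $E=E_{L,N}$ be the largest eigenvalue of $A$ on $N$-particle configurations,
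let $\psi$ be the positive unit eigenvector, and put $U_t=e^{t(A-E)}$.
For an initial law $\nu$, we write $\P^T_\nu$ for the law of the system
conditioned on $\tau>T$, with expectation $\E^T_\nu$.
As $T\to\infty$ it converges to a law $\P^\infty_\nu$. This is an $h$-transform,
in which a particle at $x$ jumps to an empty site $y$ at rate
$J(x-y)\psi(\eta^{xy})/\psi(\eta)$.
Here $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged.
We call it the \emph{noncolliding RW}. Its reversible measure is $\psi^2$.

For the simple RW in one dimension, the $h$-function is a Vandermonde
determinant. Katori \cite{Kat15} proved that the discrete-time noncolliding RW on
$\Z$ is determinantal from every finite initial configuration. He also discovered
a \emph{relaxation phenomenon}: infinitely many equidistant particles converge to
an equilibrium process with the sine kernel, which depends only on their density.
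Esaki \cite{Esa14} proved the continuous-time version. Gorin and Petrov
\cite{GP19} obtained the sine process from a wide class of initial data, and
Aggarwal \cite{Agg23} obtained it for general lozenge tilings.

All of this rests on the fact that walkers cannot pass each other without
meeting. Eichelsbacher and K\"onig \cite{EK08}, who constructed ordered RWs with
general steps, pointed out that RWs which are only forbidden to meet form a
different and open subject. In this setting $-A$ is the Hamiltonian of hard-core
bosons, or of the quantum XY model. For $d\ge2$ and nearest-neighbor jumps, it has
long-range order at density $1/2$ \cite{KLS88}. Recently Heeney, Lis, Ryan and
Ueltschi \cite{HLRU} proved uniqueness of infinite-volume limits of this model in
the high-temperature regime of summable correlations. Lee--Yang theory gives a
spectral gap when a symmetry-breaking field is present \cite{RT26}.
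The noncolliding RW corresponds to zero temperature and no such field, so neither
result applies to it.

The present paper establishes the relaxation phenomenon in all these cases.
Fix a density $\rho\in(0,1)$ and a period $k\ge1$. Let $L\to\infty$ through
multiples of $k$, with $N=N_L$ and $N/n\to\rho$.
Let $\cS$ be the set of nonzero functions $a\ge0$ on $N$-particle configurations
that are invariant under translations by $k\Z^d$ and satisfy
\begin{equation}
a(z)\equiv\sum_\eta a(\eta)\prod_xz_x^{\eta_x}\ne0
\qquad\mbox{whenever $\Re z_x>0$ for all $x$}.
\label{eq:gen}
\end{equation}
The probability measures in $\cS$ are the $k\Z^d$-invariant strongly Rayleigh
measures \cite{BBL09} with $N$ particles. Examples are the point mass at
\emph{any} $k\Z^d$-periodic configuration, the uniform measure, and invariant
determinantal measures with projection kernels.

We first prove that the stationary noncolliding RW has an infinite-particle limit
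(Theorem \ref{thm:eq}). It is a Markov process, reversible with respect to a
measure $\pi_\rho$ on $\{0,1\}^{\Z^d}$, which takes the place of the sine process.
Next we prove that the system forgets its initial and final data in a time
independent of $L$ (Theorem \ref{thm:factor}). In particular, for $\nu\in\cS$,
\begin{equation}
{\rm P}_\nu(\tau>T)=e^{-T(J_0N-E)}\,\la\nu,\psi\ra\la\psi,1\ra\,e^{o(n)}
\qquad\mbox{as $\min(T,L)\to\infty$}.
\label{eq:surv}
\end{equation}
The main result (Theorem \ref{thm:relax}) is that, for $\nu\in\cS$, $T\le\infty$
and every local function $g$,
\begin{equation}
\E^T_\nu[g(\eta_t)]\to\pi_\rho(g)
\qquad\mbox{as $\min(t,\,T-t,\,L)\to\infty$}.
\label{eq:relax}
\end{equation}
No relation between the three parameters is required, so $L$ may be sent to
infinity first. Spatial averages deviate from their equilibrium values with
probability at most $e^{-cn}$, and for $T=\infty$ the relative entropy with respect
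to equilibrium is $o(n)$.

There are two main steps. In the first we exclude coexistence of phases.
Two copies of the system decompose into oriented curves, as in the double-dimer
model; a continuous-time version of this picture appears in \cite{HLRU}.
Reversing infinite curves costs no entropy. This idea is due to Sheffield
\cite{She05}, and Chandgotia, Sheffield and Wolfram \cite{CSW} used it to prove
strict concavity of the entropy of dimers on $\Z^3$. We show that relative
orientations can be measured by observing unoriented curves only, and that no
single curve can carry a phase.
In the second step we compare boundary conditions up to errors $e^{o(n)}$, which is
much finer than the scale $e^{o(nT)}$ of the first step. Few curves cross a long
time interval, and we repair the defects that they create by Gurvits' inequality
\cite{Gur08}.

Our method gives no rate in (\ref{eq:relax}). We also do not prove that the
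non-stationary process has a unique limit as $L\to\infty$; the results hold for
every limit point.

Section \ref{sec:pre} collects notation and tools. The equilibrium process is
constructed in Section \ref{sec:eq}, the factorization is proved in Section
\ref{sec:factor}, and relaxation is proved in Section \ref{sec:relax}.

\section{Preliminaries}\label{sec:pre}

\subsection{Ground states}

For a torus or a finite set $V\subset\Z^d$, let $A_V$ be the operator $A$
restricted to $x,y\in V$, and let $\cN_V=\sum_{x\in V}\eta_x$.
Functions of the configuration are identified with multiplication operators.
Fix a real local function $g$ with $|g|\le1$, denote its translates by $g_x$, and
put $G_V=k^d\sum g_x$. The sum is over those $x\in k\Z^d$ for which $g_x$ is
supported in $V$. We omit the index $V$ for the torus, so that $G/n$ is the average
of the translates.

Let $E_V(\mu,\theta)$ be the largest eigenvalue of $A_V+\mu\cN_V+\theta G_V$ on
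all configurations. Boundary terms have norm of surface order, so
\[
p(\mu,\theta)=\lim E_V(\mu,\theta)/|V|
\]
exists and is the same along cubes and tori. It is convex. We write
$p(\mu)=p(\mu,0)$.

A periodic state $\omega$ of the spin algebra on $\Z^d$ satisfies
$\lim\omega(A_B+\mu\cN_B)/|B|\le p(\mu)$ along cubes $B$. We call it a
\emph{ground state} if equality holds. Let $\alpha_\pm=\partial_\theta p(\mu,0\pm)$.
Since $\omega(A_B+\mu\cN_B+\theta G_B)\le E_B(\mu,\theta)$, every $k\Z^d$-invariant
ground state satisfies
\begin{equation}
\alpha_-\le\omega(g)\le\alpha_+ .
\label{eq:tangent}
\end{equation}

\subsection{Paths and strands}\label{sec:strands}

A path on the torus consists of an initial configuration and a finite sequence of
jumps to empty sites at increasing times. Let $\lambda$ be the product of counting
measure on the initial configuration and the jumps, Lebesgue measure on the times,
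and a factor $J(x-y)$ for each jump. For any function $F$ of the configuration,
\begin{equation}
\int a(\eta_0)u(\eta_T)\,e^{\int_0^TF(\eta_t)dt}\,d\lambda
=\la a,e^{T(A+F)}u\ra .
\label{eq:FK}
\end{equation}
For a cube $\Lambda\subset\Z^d$ and a box $Q=\Lambda\times[t,t+T]$, we define
$\lambda_Q$ in the same way with two changes. We include the factor
$\exp(\mu\int\cN_\Lambda)$, and we allow \emph{boundary jumps} between $\Lambda$ and
its complement, whose outer endpoints are recorded. The boundary jumps add
$\sum_{x\in\Lambda,y\notin\Lambda}J(x-y)(b_x+b_x^*)$ to $A_\Lambda$ in (\ref{eq:FK}).

Consider a pair of paths $\zeta=(\eta,\eta')$ without simultaneous jumps, and put
$m=\eta+\eta'$. At a given time, call $x$ \emph{single} if $m_x=1$ and \emph{blank}
if $m_x\in\{0,2\}$. A single site has a \emph{color}
$\sigma_x=\eta_x-\eta'_x=\pm1$.

Draw a vertical segment for each maximal time interval during which a site is
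single. At a jump from $x$ to $y$, exactly one segment begins or ends at $x$, and
exactly one at $y$. Join these two ends. The resulting curves depend only on $m$,
and we call them \emph{strands}. Orient a segment upward if its color is $+1$ and
downward otherwise.

At a jump, the two joined segments have the same color if one begins and the other
ends, and opposite colors otherwise. Hence each strand is consistently oriented.
Conversely, every orientation of the strands comes from exactly one pair of paths
with sum $m$. The weight of a pair under $\lambda\otimes\lambda$ or
$\lambda_Q\otimes\lambda_Q$ depends only on $m$. So \emph{reversing strands
preserves these measures}.

\subsection{Stable polynomials}

Call a polynomial \emph{stable} if it has no zero when all variables have positive
real part. The stable polynomials, together with $0$, are closed under products,
differentiation, setting a variable to $0$, and limits with bounded degree
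\cite{COSW04}. We identify a vector $u$ with the polynomial $u(z)$ of
(\ref{eq:gen}). The next lemma belongs to Lee--Yang theory
\cite{SF71,HL72,LS81}, and we include its short proof.

\begin{lem}\label{lem:stable}
{\rm (i)} We have $1,\psi\in\cS$, where $1$ is the constant function on
$N$-particle configurations, and $U_t\cS\subset\cS$.

{\rm (ii)} For $a,u\in\cS$, the polynomial
$\la a,\prod_x(1+v_xb_x^*)(1+w_xb_x)u\ra$ is stable in $(v,w)$.
\end{lem}

\begin{proof}
Suppose that $f=c_0+c_1v+c_2w+c_3vw$ is stable, where the $c_i$ are polynomials in
further variables. Then $vf(v,1/v)$ is stable, and its derivative at $v=0$ is
$c_0+c_3$. So this \emph{contraction} of $v$ with $w$ is stable or zero.

The operator $1+wb_x$ substitutes $z_x+w$ for $z_x$. The operator $1+vb_x^*$
substitutes $z_x/(1+vz_x)$ and multiplies by $1+vz_x$. Both preserve stability,
with $v,w$ as new variables. Contracting $(1+\eps vb_y^*)(1+wb_x)u$ shows that
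$1+\eps b_y^*b_x$ preserves stability for $\eps>0$. By the Trotter formula, so does
$e^{tA}$.

The polynomial of the vector $1$ is obtained from $\prod_x(z_x+w)$ by
differentiating in $w$ and setting $w=0$. Also $\psi$ is proportional to
$\lim_tU_t1$. This proves (i). For (ii), multiply $a(z')$ by the polynomial of
$\prod_x(1+v_xb_x^*)(1+w_xb_x)u$ and contract each $z'_x$ with $z_x$.
The result is positive for positive $v,w$, so it is not zero.
\end{proof}

We use the following theorem of Gurvits \cite{Gur08}. If $Y$ is a homogeneous
stable polynomial of degree $n$ in $n$ variables with nonnegative coefficients,
then
\begin{equation}
[w_1\cdots w_n]\,Y\ \ge\ \frac{n!}{n^n}\inf_{w>0}\frac{Y(w)}{w_1\cdots w_n}.
\label{eq:gurvits}
\end{equation}

\section{Equilibrium Dynamics with an Infinite Number of Particles}\label{sec:eq}

The first three subsections prove the following statement.

\begin{prop}\label{prop:diff}
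For all $\mu\in\R$, all $k$ and all $g$, we have $\alpha_-=\alpha_+$.
\end{prop}

We argue by contradiction and suppose that $\Delta=\alpha_+-\alpha_->0$.

\subsection{Two extremal phases}

Let $\varphi^\pm_L$ be nonnegative, $k\Z^d$-invariant unit eigenvectors for the
largest eigenvalues of $A+\mu\cN+\theta^\pm_LG$, where $\pm\theta^\pm_L>0$. They
exist by the Perron--Frobenius theorem, applied at fixed particle number.

\begin{lem}\label{lem:extreme}
If $\theta_L^\pm\to0$ slowly enough, then along a subsequence the states given by
$\varphi^\pm_L$ converge to ground states $\omega^\pm$. Under $\omega^\pm$ we have
$G_B/|B|\to\alpha_\pm$ in probability as the cube $B$ grows.
\end{lem}

\begin{proof}
We treat the sign $+$. For $\theta=\theta_L^+$, the variational principle gives
\[
\theta\la\varphi^+_L,G\varphi^+_L\ra\ge E_{\T_L}(\mu,\theta)-E_{\T_L}(\mu,0).
\]
So if $\theta_L^+\to0$ slowly, every limit $\omega$ is a ground state with
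$\omega(g)\ge\alpha_+$. It remains to show that $G_B/|B|>\alpha_++\delta$ has
probability tending to zero for each $\delta>0$.

Let $\chi$ be a fixed Lipschitz function of $G_B/|B|$ with values in $[0,1]$, equal
to $0$ below $\alpha_++\delta/2$ and to $1$ above $\alpha_++\delta$. Put
$D=(E_B(\mu,0)-A_B-\mu\cN_B)/|B|$. Then $0\le D\le C$, $\omega(D)\to0$, and
$\|[D,\chi]\|=O(1/|B|)$. Hence $\omega(\chi D\chi)\to0$. Multiply the inequality
\[
\theta G_B/|B|\le D+(E_B(\mu,\theta)-E_B(\mu,0))/|B|
\]
by $\chi$ on both sides. For a small fixed $\theta>0$ we get
$\theta(\alpha_++\delta/2)\omega(\chi^2)\le\theta(\alpha_++\delta/4)\omega(\chi^2)+o(1)$.
Thus $\omega(\chi^2)\to0$.
\end{proof}

Let $P_L^\pm$ be the stationary Markov chain whose law on $[0,T]$ is
\begin{equation}
\varphi(\eta_0)\varphi(\eta_T)
\exp\Big\{-TE_{\T_L}(\mu,\theta)+\int_0^T(\mu\cN+\theta G)(\eta_t)\,dt\Big\}\,d\lambda,
\label{eq:chain}
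\end{equation}
with $\varphi=\varphi^\pm_L$ and $\theta=\theta^\pm_L$.
Let $Q=\Lambda\times[t,t+T]$ and $E_\Lambda=E_\Lambda(\mu,0)$. We claim that
\begin{equation}
P_L^\pm|_Q\le\exp\{-TE_\Lambda+C|\theta|T|\Lambda|\}\,\lambda_Q .
\label{eq:dom0}
\end{equation}

To see this, fix the path in $Q$ and integrate over the path outside. Discard the
terms of $G$ that involve $\Lambda$, at a cost $e^{C|\theta|T|\Lambda|}$.
What remains is a matrix element, between vectors of norm at most one, of a product
of semigroups for $\Lambda^c=\T_L\setminus\Lambda$ and operators $b_y,b_y^*$.
It is at most $\exp\{TE_{\Lambda^c}(\mu,\theta)\}$. Testing with a product of
nonnegative eigenvectors gives
$E_{\T_L}(\mu,\theta)\ge E_\Lambda+E_{\Lambda^c}(\mu,\theta)-C|\theta||\Lambda|$.
This proves (\ref{eq:dom0}).

By weak-$*$ compactness in $L^\infty(\lambda_Q)$, a further subsequence of
$P_L^\pm$ converges setwise on every box. The limits $P^\pm$ are laws of paths in
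$\Z^d\times\R$. They are invariant under $k\Z^d\times\R$ and satisfy
$P^\pm|_Q\le e^{-TE_\Lambda}\lambda_Q$.

Put $\bP=P^+\otimes P^-$. Let $\widetilde\bP$ be obtained from $\bP$ by
reorienting all strands, finite or infinite, with independent fair coins. It has
the same invariance, and $m$ has the same law under $\bP$ and $\widetilde\bP$.
If $j$ denotes the number of boundary jumps in $Q$, then
\begin{equation}
\bP|_Q,\ \widetilde\bP|_Q\ \le\ \Gamma_Q\equiv
2^{|\Lambda|+j}e^{-2TE_\Lambda}\,\lambda_Q\otimes\lambda_Q .
\label{eq:dom}
\end{equation}
For $\bP$ this is clear. For $\widetilde\bP$, suppose that $m|_Q$ has $l$ closed
strands. It has at most $|\Lambda|+j$ other strands, hence at most
$2^{l+|\Lambda|+j}$ orientations. Each of them has conditional probability at most
$2^{-l}$, which gives (\ref{eq:dom}).

By (\ref{eq:FK}), the total mass of $\Gamma_Q$ is at most
$8^{|\Lambda|}e^{CT|\partial\Lambda|}$. This is $e^{o(|Q|)}$ as $\Lambda$ and $T$
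grow, where $|Q|=T|\Lambda|$.

\subsection{Measuring colors through the sum process}

Let $W$ be a large cube, regarded as a graph with edges $\{x,y\}$ for $J(x-y)>0$.
By our assumptions on $J$, this graph is $2$-connected, is not a cycle, and has more
than seven vertices. Wilson's theorem on sliding puzzles \cite{Wil74} applies to
every such graph. It states that, by sliding one marked token along a closed walk
and exchanging it with each token that it meets, one can realize every even
permutation of the other tokens.

We consider matrices indexed by pairs $\zeta=(\eta,\eta')$ of configurations on $W$.
For $m\in\{0,1,2\}^W$, let $M_m$ be the projection onto pairs with sum $m$.
If $m'$ arises from $m$ by one jump, let $M_{m,m'}(\zeta,\zeta')=1$ when $\zeta$ has
sum $m$ and $\zeta'$ arises from $\zeta$ by that jump in one of the two copies.
All other entries are $0$. Let $\mathfrak A$ be the algebra generated by these
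matrices.

Call a function $f(\eta,\eta')$ \emph{admissible} if $f(\eta,\eta')=f(\eta',\eta)$
and $f$ vanishes when $W$ has fewer than four blanks.

\begin{lem}\label{lem:algebra}
Every admissible function, regarded as a diagonal matrix, belongs to $\mathfrak A$.
\end{lem}

\begin{proof}
On pairs with a given sum, the exchange of the contents of a blank site and an
adjacent site is performed by an element of $\mathfrak A$. If the adjacent site is
single, this element is one jump. If it is a blank of the same value, it is the
identity. If it is a blank of the other value, it is one half of a product of two
jumps.

Fix $m$ with at least four blanks, mark one of them, and let $x\neq y$ be single.
By Wilson's theorem, $\mathfrak A$ realizes all even permutations of the contents of
the unmarked sites. Two unmarked blanks have the same value. Exchanging these two,
and also $x$ with $y$, we find that the operator $s_{xy}$ which exchanges the colors
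of $x$ and $y$ lies in $\mathfrak A$.

Next bring the contents of $x$ and $y$ to adjacent sites by an even permutation.
Perform a jump between these sites and the opposite jump, and undo the permutation.
The resulting operator $e_{xy}\in\mathfrak A$ is $0$ where $\sigma_x=\sigma_y$, and
is $1+s_{xy}$ where $\sigma_x=-\sigma_y$. Therefore
\[
\sigma_x\sigma_yM_m=s_{xy}-e_{xy}\in\mathfrak A .
\]
These functions and $M_m$ generate all functions on pairs with sum $m$ that are
even in $\sigma$.
\end{proof}

The operators $s_{xy}$ and $e_{xy}$ are the usual generators of the Brauer algebra
of $O(2)$. The construction of $s_{xy}$ uses the ability of walkers to pass each
other. The next proof is a version of the Lanford--Ruelle argument \cite{LR69}
that maximizers of the pressure are Gibbs measures.

\begin{lem}\label{lem:read}
For every admissible $f$ and every bounded measurable function $\Phi$ of the whole
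process $m$,
\[
\bE[f(\zeta_0)\Phi(m)]=\widetilde\bE[f(\zeta_0)\Phi(m)].
\]
\end{lem}

\begin{proof}
We may assume that $\Phi$ depends on finitely many values $m_x(t)$. Take $s>0$ so
small that none of these times lies in $(0,s]$. Call the window $W\times(0,s)$
\emph{sealed} if no jump during $(0,s)$ has exactly one endpoint in $W$.
Let $I$ be the indicator that no jump during $(0,s)$ touches $W$.

Consider the event that the window is sealed and that $m|_W$ runs through a given
sequence $m^0,\dots,m^j$. Integrate its indicator over the paths inside the window,
with $\zeta_0|_W$ and $\zeta_s|_W$ fixed. The result is a positive constant times
the corresponding entry of $M_{m^0}M_{m^0,m^1}\cdots M_{m^{j-1},m^j}$. Such products
span $\mathfrak A$. By Lemma \ref{lem:algebra}, there is thus a linear combination
$F$ of these indicators such that
\[
\Psi=\big(F-f(\zeta_0)I\big)\Phi
\]
has integral zero over the inside of a sealed window, for all boundary values.
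Note that $F$ is a bounded function of $m$, and that $\Psi=0$ if the window is not
sealed.

Place $c|Q|$ translates of $\Psi$ by $k\Z^d\times\R$, with disjoint supports, inside
a large box $Q$. Normalize $\Gamma_Q$ and condition on the set of sealed windows and
on the path outside them. Then the translates are independent, bounded and
centered. By Hoeffding's inequality, the set where their average exceeds $\delta$ in
modulus has $\Gamma_Q$-measure at most $e^{o(|Q|)-c_\delta|Q|}$.

By (\ref{eq:dom}) and invariance, $\bE\Psi=\widetilde\bE\Psi=0$. Since $F\Phi$ is a
function of $m$, it follows that $f(\zeta_0)I\Phi$ has the same expectation under
both measures. Now let $s\downarrow0$.
\end{proof}

Let $\cA$ be the event that $\Z^d$ has at least four blanks at time $0$. Then
\begin{equation}
\bP(\cA)>0 .
\label{eq:blank}
\end{equation}
Otherwise, by periodicity, there are almost surely no blanks, so that
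$\eta_0+\eta_0'\equiv1$. By independence both configurations are deterministic.
Then $\omega^\pm(b_y^*b_x)=0$ for $x\ne y$, and adding the two energies gives
$2p(\mu)=\mu$. But the product state with both amplitudes $1/\sqrt2$ at each site
shows that $p(\mu)\ge\mu/2+J_0/4$.

Letting $W\uparrow\Z^d$ in Lemma \ref{lem:read}, we obtain
\begin{equation}
\bP(\cA\cap\cE)=\widetilde\bP(\cA\cap\cE)
\label{eq:transfer}
\end{equation}
for every event $\cE$ that depends on $m$ and finitely many colors at time $0$ and
is invariant under reversal of all colors.

\subsection{Reversal of arcs}

For a large cube $B$ put
\[
O(\zeta)=\frac{G_B(\eta)-G_B(\eta')}{|B|},\qquad
\cB=\{\zeta:|O(\zeta)|<\Delta/2\},\qquad\beta=\bP(\zeta_0\in\cB).
\]
By Lemma \ref{lem:extreme}, $\beta\to0$ as $B$ grows.
For distinct $x,y\in B$, let $\cE_{xy}$ be the following event: the points $(x,0)$
and $(y,0)$ are joined by a finite arc of a strand, and reversing the colors on
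this arc produces an element of $\cB$ at time $0+$.

\begin{lem}\label{lem:arc}
$\bP(\cE_{xy})\le2\sqrt\beta$.
\end{lem}

\begin{proof}
First require that the arc lie in the interior of a fixed box
$\Lambda\times[-T,T]$, and work under $P_L^+\otimes P_L^-$.
Reversing the arc gives a pair of paths with a discontinuity at time $0$, namely
the colors of $x$ and $y$ change sign. Let $X$ be the operator that reverses these
two colors when both sites are single, and is zero otherwise. Then $\|X\|\le1$.

The reversal is at most two-to-one, since at most two arcs join the two points.
It preserves the reference measure, the sum $m$, and the configurations at times
$\pm T$. As $\theta_L^\pm\to0$, it changes the product of the weights
(\ref{eq:chain}) by a factor $1+o(1)$. Put $\Theta=\varphi_L^+\otimes\varphi_L^-$.
By (\ref{eq:FK}), the total weight of the discontinuous pairs that lie in $\cB$ at
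time $0+$ is
\[
\la\Theta,X\1_\cB\Theta\ra\le\|\1_\cB\Theta\| .
\]
The right side tends to $\sqrt\beta$ as $L\to\infty$. Finally let the box grow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Choose $c_0$, independent of $B$, such that changing one color changes $O$ by at
most $c_0/|B|$. Put $q=\lfloor\Delta|B|/(8c_0)\rfloor$.
We work under $\widetilde\bP$, conditionally on $m$.

List the sites of $B$ that are single at time $0$ as $x_1,\dots,x_r$. We list them
strand by strand, and within a strand in the order in which it visits them.
Let $\sigma^j$ be the coloring at time $0$ with the first $j$ colors reversed.
Since $O(\sigma^r)=-O(\sigma^0)$, some $j_0$ satisfies
$|O(\sigma^{j_0})|\le c_0/|B|$.

For each multiple $i\in[1,r]$ of $q$, let $(i_-,i_+]$ be the set of indices
belonging to the strand of $x_i$. Call these numbers $i_\pm$, together with $0$ and
$r$, \emph{checkpoints}. Their number is at most a constant $K$ independent of $B$.
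For a checkpoint $j$, the coloring $\sigma^j$ differs from $\sigma^0$ by reversal of
whole strands. So it has the same conditional law as $\sigma^0$.

Suppose that $\sigma^j\notin\cB$ for all checkpoints $j$. Let $j_1$ be the last
checkpoint with $j_1\le j_0$. Then $(j_0-j_1+1)c_0/|B|\ge\Delta/2$, so
$j_0-j_1\ge2q$. The interval $(j_1,j_0]$ contains a multiple of $q$ and no
checkpoint. Hence all of its indices belong to one strand.

Take $i\in(j_1,j_1+q]$ and $i'\in(j_0-q,j_0]$, and reverse the arc from $x_i$ to
$x_{i'}$ in $\sigma^{j_1}$. The result differs from $\sigma^{j_0}$ in at most $2q$
sites of $B$. It therefore has $|O|\le(2q+1)c_0/|B|<\Delta/2$ when $B$ is large.
So at least $q^2$ of the events $\cE_{xy}$ hold for $\sigma^{j_1}$.

A union bound over the checkpoints and Markov's inequality now give
\[
1\le K\Big\{\widetilde\bP(\zeta_0\in\cB\mid m)
+q^{-2}\sum_{x\neq y\in B}\widetilde\bP(\cE_{xy}\mid m)\Big\}.
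\]
Integrate over $\cA$, and use (\ref{eq:transfer}) and Lemma \ref{lem:arc}. We obtain
\[
\bP(\cA)\le K\big(\beta+2|B|^2q^{-2}\sqrt\beta\big).
\]
The right side tends to zero as $B$ grows, which contradicts (\ref{eq:blank}).
\end{proof}

\subsection{Equilibrium process}

Taking $k=1$ and $g=\eta_0$ in Proposition \ref{prop:diff}, we see that $p(\mu)$ is
differentiable, hence $C^1$. Since $|p(\mu)-\max(\mu,0)|\le J_0$, its derivative
takes every value in $(0,1)$. From now on, fix $\mu$ with $p'(\mu)=\rho$.

\begin{lem}\label{lem:energy}
We have $E+\mu N=np(\mu)+o(n)$. Moreover, for each $\delta>0$ there is $c>0$ such
that, for large $L$,
\begin{equation}
E_{L,N+j}+E_{L,N-j}\le2E-cn\qquad\mbox{for all $j\ge\delta n$}.
\label{eq:concave}
\end{equation}
\end{lem}

\begin{proof}
Uniformly in $M$, we have $E_{L,M}+\mu'M\le np(\mu')+o(n)$ for each fixed $\mu'$.
This gives the upper bound in the first claim.

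For the lower bound, take a cube of side $\ell$ and a nonnegative eigenvector for
its largest eigenvalue, with a definite particle number $N_\ell$. Differentiability
of $p$ gives $N_\ell/\ell^d\to\rho$ as $\ell\to\infty$. Use this vector in disjoint
cubes covering all but a fraction $o_\ell(1)$ of the torus, and put the remaining
particles on the remaining sites. The omitted terms of $A$ contribute nonnegatively.
Let $L\to\infty$ and then $\ell\to\infty$.

Finally, with $\mu'=\mu\pm\gamma$, the left side of (\ref{eq:concave}) is at most
\[
2E+n\{p(\mu+\gamma)+p(\mu-\gamma)-2p(\mu)-2\gamma\delta\}+o(n).
\]
The expression in braces is negative for small $\gamma>0$.
\end{proof}

So every limit of the states given by $\psi$ is a translation-invariant ground
state. By (\ref{eq:tangent}) and Proposition \ref{prop:diff}, all
translation-invariant ground states give the same law to the configuration.
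We denote it by $\pi=\pi_\rho$. It has density $\rho$, and for every $k$ and $g$,
\begin{equation}
\partial_\theta p(\mu,0)=\pi_\rho(g).
\label{eq:deriv}
\end{equation}
Let $\pi^{xy}$ be the image of $\pi$ under $\eta\mapsto\eta^{xy}$, and put
$C_{xy}=\{\eta_x=1,\eta_y=0\}$. Call a local operator \emph{neutral} if it conserves
the number of particles.

\begin{lem}\label{lem:rep}
The measures $\pi^{xy}$ and $\pi$ are equivalent. Let $\omega$ be a
translation-invariant ground state. Its cyclic representation of the neutral
operators acts on $L^2(\pi)$, with cyclic vector $\Omega=1$, and
\begin{equation}
b_y^*b_xf=\1_{C_{yx}}\sqrt{d\pi^{xy}/d\pi}\;f^{xy}\qquad(J(x-y)>0),
\label{eq:rep}
\end{equation}
where $f^{xy}(\eta)=f(\eta^{xy})$. In particular, the values of $\omega$ on neutral
operators are determined by $\pi$.
\end{lem}

\begin{proof}
For a probability measure $\pi'$, put
$h_{\pi'}(x,y)=\int_{C_{xy}}\sqrt{d\pi'\,d\pi'^{xy}}$. This is the decreasing limit
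of the same expression for the marginals $\pi'_B$, and it is concave in $\pi'$.
If $\pi'$ is periodic, the trial vectors $\sqrt{\pi'_B}$ show that
\begin{equation}
\mathop{\rm Av}_x\Big\{\sum_yJ(x-y)h_{\pi'}(x,y)+\mu\,\pi'(\eta_x)\Big\}\le p(\mu),
\label{eq:hell}
\end{equation}
where ${\rm Av}$ is the average over a period.

For a cylinder set $D\subset C_{xy}$, the Cauchy--Schwarz inequality gives
$|\omega(b_y^*b_x\1_D)|\le\sqrt{\pi(D)\pi^{xy}(D)}$. Refining $D$, we may replace
the right side by $\int_D\sqrt{d\pi\,d\pi^{xy}}$. Since $\omega$ is a ground state,
(\ref{eq:hell}) must be an equality for $\pi'=\pi$, and
\begin{equation}
\omega(b_y^*b_x\1_D)=\int_D\sqrt{d\pi\,d\pi^{xy}}\qquad(J(x-y)>0).
\label{eq:sat}
\end{equation}

Suppose that $\pi$ and $\pi^{xy}$ are not equivalent for some neighbors $x,y$.
Take a sparse periodic family of translates of $\{x,y\}$. Let $\pi'$ be obtained
from $\pi$ by exchanging the values at each of these pairs independently with
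probability $\delta$. The mean density does not change.
An exchange at a pair disjoint from $\{x',y'\}$ preserves $h(x',y')$. So by
concavity $h_{\pi'}(x',y')\ge(1-\delta)h_\pi(x',y')$ whenever $J(x'-y')>0$.
For pairs in the family, the singular parts contribute an additional
$c\sqrt{\delta(1-\delta)}$ with $c>0$. For small $\delta$ this contradicts
(\ref{eq:hell}). Exchanges of neighbors generate all exchanges, so the first claim
follows.

In the cyclic representation, the closure of the vectors $f\Omega$ is a copy of
$L^2(\pi)$. By (\ref{eq:sat}), the projection of $b_y^*b_x\Omega$ onto it is
$\1_{C_{yx}}\sqrt{d\pi^{xy}/d\pi}$. This function has squared norm
$\pi(C_{xy})=\|b_y^*b_x\Omega\|^2$, so it equals $b_y^*b_x\Omega$.
Since $b_y^*b_xf=f^{xy}b_y^*b_x$ as operators, (\ref{eq:rep}) follows.
Local functions and the operators $b_y^*b_x$ with $J(x-y)>0$ generate all neutral
operators.
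\end{proof}

\begin{thm}\label{thm:eq}
For each $\rho\in(0,1)$ there is a stationary Markov process on $\{0,1\}^{\Z^d}$,
reversible with respect to $\pi_\rho$, with the following property.
Whenever $L\to\infty$ and $N/L^d\to\rho$, the stationary noncolliding RW on $\T_L$
converges to it in the sense of finite-dimensional distributions.
Its generator acts on local functions by
\begin{equation}
\cL f=\sum_{\{x,y\}}J(x-y)\sqrt{\frac{d\pi_\rho^{xy}}{d\pi_\rho}}\,(f^{xy}-f).
\label{eq:L}
\end{equation}
\end{thm}

\begin{proof}
Write $\psi_L$ for $\psi$. By Lemma \ref{lem:rep},
$\la\psi_L,K\psi_L\ra\to\la\Omega,K\Omega\ra$ for every neutral $K$.
Define $\cL K\Omega=[A,K]\Omega$. Since $[A,K]\psi_L=(A-E)K\psi_L$, this operator is
well defined, symmetric and nonpositive. It satisfies (\ref{eq:L}) by
(\ref{eq:rep}).

For a finite-range interaction, the $j$-fold commutator obeys the standard bound
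$\|{\rm ad}_A^jK\|\le C_KC^jj!$, with $C$ independent of $K$ and of the volume
\cite[Section 6.2.1]{BR97}. So the vectors $K\Omega$ are analytic, and $\cL$ is
essentially self-adjoint by Nelson's theorem.

Say that a bounded sequence of vectors $u_L$ converges to $u\in L^2(\pi)$ if
$\la u_L,K\psi_L\ra\to\la u,K\Omega\ra$ for all neutral $K$. Then $\psi_L$
converges to $\Omega$, and $fu_L$ converges to $fu$ for local $f$.
For $s<1/C$ the series
\[
U_sK\psi_L=\sum_j\frac{s^j}{j!}({\rm ad}_A^jK)\psi_L
\]
converges uniformly in $L$. Hence $U_su_L$ converges to $e^{s\cL}u$, and by
iteration this holds for all $s\ge0$. Therefore
\[
\la\psi_L,f_1U_{s_1}f_2\cdots U_{s_{j-1}}f_j\psi_L\ra\to
\la1,f_1e^{s_1\cL}f_2\cdots e^{s_{j-1}\cL}f_j\ra .
\]
The left sides are the finite-dimensional distributions of the stationary
noncolliding RW. They are nonnegative for nonnegative $f_i$, so $e^{s\cL}$ preserves
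positivity. As $\cL1=0$, it is a Markov semigroup.
\end{proof}

\section{Factorization of the Noncollision Probability}\label{sec:factor}

\subsection{Repair of defects}

Let $|\eta-\eta'|$ be the number of sites at which two configurations differ.
Even a few differences may be expensive to remove, if particles have to be carried
over long distances. The next lemma shows that this does not happen for vectors in
$\cS$.

\begin{lem}\label{lem:repair}
For all $\eps,s>0$ there is $\kappa\in(0,1)$ such that, for all large $L$ and all
$a,u\in\cS$,
\[
\sum_{\eta,\eta'}a(\eta)u(\eta')\kappa^{|\eta-\eta'|}\le e^{\eps n}\la a,e^{sA}u\ra .
\]
\end{lem}

\begin{proof}
Divide the torus into boxes $B$ whose sides are multiples of $k$ between $\ell$ and
$2\ell$. Here $\ell$ is a multiple of $k$, so large that
$\prod_B(e\sqrt{|B|})\le e^{\eps n/2}$. Choose $\kappa$ with
$1+\kappa^2\le e^{\eps/2}$ and $\kappa\le e^{sA_B}(\eta,\eta')$ for every such box
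and all configurations in it with equal particle numbers. Entrywise we have
$e^{sA}\ge\bigotimes_Be^{sA_B}$, and the diagonal entries of $e^{sA_B}$ are at least
one. Write $\eta(B)$ for the number of particles in $B$. Then
\begin{equation}
\kappa^{|\eta-\eta'|}\le e^{sA}(\eta,\eta')
\qquad\mbox{if $\eta(B)=\eta'(B)$ for all $B$}.
\label{eq:local}
\end{equation}

In Lemma \ref{lem:stable} (ii), put $v_x=\kappa y_B$ and $w_x=\kappa/y_B$ for
$x\in B$, and multiply by $\prod_By_B^{|B|}$. We obtain the stable polynomial
\[
Y(y)=\sum_{\eta,\eta'}a(\eta)u(\eta')\kappa^{|\eta-\eta'|}
(1+\kappa^2)^{\sum_x\eta_x\eta'_x}\prod_By_B^{|B|+\eta(B)-\eta'(B)},
\]
which is homogeneous of degree $n$. Normalize its terms at $y=1$ to a probability
measure on pairs $(\eta,\eta')$. The mean of $\eta_x-\eta'_x$ is $k\Z^d$-periodic in
$x$ and has total sum zero. So its sum over each box is zero, and the mean exponent
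of $y_B$ is $|B|$.

Replace each $y_B$ by the average of $|B|$ new variables. This gives a homogeneous
stable polynomial of degree $n$ in $n$ variables, each with mean exponent one.
By Jensen's inequality, the infimum in (\ref{eq:gurvits}) is $Y(1)$.
Since $n!/n^n\ge e^{-n}$ and $j!\le e\sqrt j\,(j/e)^j$, we conclude that
\[
\Big[\prod_By_B^{|B|}\Big]Y\ \ge\ Y(1)\prod_B\frac{|B|^{|B|}e^{-|B|}}{|B|!}
\ \ge\ e^{-\eps n/2}\,Y(1).
\]
By (\ref{eq:local}), the left side is at most $e^{\eps n/2}\la a,e^{sA}u\ra$.
The sum in the lemma is at most $Y(1)$.
\end{proof}

Take $\eps=s=1$ and $u=\psi$, and use $|\eta-\eta'|\le n$ and $E\le J_0n$. This gives
\begin{equation}
\la a,\psi\ra\ge e^{-Cn}\|a\|\qquad(a\in\cS),
\label{eq:overlap}
\end{equation}
where $\|\cdot\|$ is the $\ell^2$ norm.

\subsection{Exchange of final conditions}

\begin{thm}\label{thm:factor}
For every $\eps>0$ there are $T_0$ and $L_0$ such that, for all $T\ge T_0$,
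$L\ge L_0$ and $a,u\in\cS$,
\begin{equation}
e^{-\eps n}\le\frac{\la a,U_Tu\ra}{\la a,\psi\ra\la\psi,u\ra}\le e^{\eps n}.
\label{eq:factor}
\end{equation}
\end{thm}

\begin{proof}
Put $s=\eps/J_0$. Take $\kappa$ from Lemma \ref{lem:repair}, and choose $\delta>0$
with $\kappa^{-\delta}\le e^\eps$. Since $sE\le\eps n$, all $a,u\in\cS$ satisfy
\begin{equation}
\sum_{|\eta-\eta'|\le\delta n}a(\eta)u(\eta')\le e^{3\eps n}\la a,U_su\ra .
\label{eq:rep2}
\end{equation}
We claim that, for large $L$ and all unit vectors $a,a',u,u'\in\cS$,
\begin{equation}
\la a,U_Tu\ra\la a',U_Tu'\ra\le
e^{6\eps n}\la a,U_{T+s}u'\ra\la a',U_{T+s}u\ra+n8^ne^{-cTn},
\label{eq:switch}
\end{equation}
where $c>0$ does not depend on $T$ or $L$.

By (\ref{eq:FK}), the left side is the integral of
$e^{-2TE}a(\eta_0)u(\eta_T)a'(\eta'_0)u'(\eta'_T)$ over pairs of paths on $[0,T]$.
Call a strand \emph{crossing} if it has one end at time $0$ and the other at time
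$T$. Let $K$ be the number of crossing strands.

Suppose first that $K\le\delta n$. Reverse all strands that have an end at time $T$.
This is a measure-preserving involution. It exchanges the two final configurations,
and it changes each initial configuration at exactly $K$ sites. In terms of the new
pair $(\xi,\xi')$, the integrand is at most
\[
e^{-2TE}\Big(\sum_{|\eta-\xi_0|\le\delta n}a(\eta)\Big)u'(\xi_T)
\Big(\sum_{|\eta'-\xi'_0|\le\delta n}a'(\eta')\Big)u(\xi'_T).
\]
Integrate over $(\xi,\xi')$, and apply (\ref{eq:rep2}) with the vectors
$U_Tu',U_Tu\in\cS$. This gives the first term of (\ref{eq:switch}).

Suppose next that $K>\delta n$. A strand with both ends at time $0$ has opposite
colors at its ends, and both copies have $N$ particles. Hence exactly $j=K/2$
crossing strands have color $-1$ at time $0$. Reverse them. The new paths have $N+j$
and $N-j$ particles, and the map is at most $2^n$-to-one.
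The four boundary factors are at most one. So these pairs contribute at most
\[
2^n\sum_{j>\delta n/2}4^n\exp\{T(E_{L,N+j}+E_{L,N-j}-2E)\}.
\]
By (\ref{eq:concave}), this is bounded by the second term. Thus (\ref{eq:switch})
holds.

Now use (\ref{eq:switch}) with $a'=u'=\psi$. Use it again with $(u,a',u')$ replaced
by $(\psi,\psi,u)$. We obtain
\begin{align*}
\la a,U_Tu\ra&\le e^{6\eps n}\la a,\psi\ra\la\psi,u\ra+n8^ne^{-cTn},\\
\la a,\psi\ra\la\psi,u\ra&\le e^{6\eps n}\la a,U_{T+s}u\ra+n8^ne^{-cTn}.
\end{align*}
By (\ref{eq:overlap}), the error terms are at most
$\frac12\la a,\psi\ra\la\psi,u\ra$ once $T$ exceeds a constant. As $\eps$ is
arbitrary, the theorem follows.
\end{proof}

Since ${\rm P}_\nu(\tau>T)=e^{-T(J_0N-E)}\la\nu,U_T1\ra$, the case $a=\nu$, $u=1$ is
(\ref{eq:surv}).

\section{Relaxation to Equilibrium}\label{sec:relax}

We can now prove the main result. Recall that $G/n$ is the average of the
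translates of $g$ by $k\Z^d$. We write $H(\cdot\,|\,\cdot)$ for relative entropy.

\begin{thm}\label{thm:relax}
Let $g$ be a local function with $|g|\le1$, and let $\delta>0$. There are $c>0$,
$t_0$ and $L_0$ such that the following holds for all $L\ge L_0$, all initial laws
$\nu\in\cS$, all $T\in(0,\infty]$, and all $t$ with $t_0\le t\le T-t_0$.
\begin{enumerate}
\item[\rm(i)] $\P^T_\nu\big(|G(\eta_t)/n-\pi_\rho(g)|>\delta\big)\le e^{-cn}$.
\item[\rm(ii)] $\big|\E^T_\nu[g(\eta_t)]-\pi_\rho(g)\big|\le2\delta$.
\item[\rm(iii)] If $T=\infty$, then $H\big({\rm Law}(\eta_t)\,|\,\psi^2\big)\le\delta n$.
The same bound holds for the relative entropy of the whole future
$(\eta_{t+s})_{s\ge0}$ with respect to the stationary noncolliding RW.
\end{enumerate}
\end{thm}

\begin{proof}
If $T<\infty$, put $u=1$. If $T=\infty$, put $u=\psi$ and replace $T$ by any finite
number larger than $t+t_0$. In both cases the law of the path on $[0,T]$ is
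\[
e^{-TE}\nu(\eta_0)u(\eta_T)\,d\lambda\,/\,\la\nu,U_Tu\ra .
\]
Let $F\ge0$ be a function of the path on $[t,t+S]$, where $S\le1$. Let
$\cK(\eta,\eta')$ be the integral of $e^{-SE}F$ over paths from $\eta$ to $\eta'$.
We have $\|U_t\nu\|^2=\la\nu,U_{2t}\nu\ra$, and similarly for $u$. So Theorem
\ref{thm:factor} gives, for any $\eps>0$ and sufficiently large $t_0$ and $L_0$,
\begin{equation}
\E_\nu^T[F]=\frac{\la U_t\nu,\cK\,U_{T-t-S}u\ra}{\la\nu,U_Tu\ra}
\le e^{2\eps n}\|\cK\| .
\label{eq:norm}
\end{equation}

One jump changes $G$ by a bounded amount. Hence there is $c_1>0$, independent of
$S$, such that $G(\eta_t)>n(\pi_\rho(g)+\delta)$ implies one of two events:
\begin{enumerate}
\item[(a)] at least $c_1n$ jumps occur during $[t,t+S]$;
\item[(b)] $\int_t^{t+S}G(\eta_s)\,ds\ge Sn(\pi_\rho(g)+\delta/2)$.
\end{enumerate}

For (a), let $F$ be the exponential of the number of jumps. Then
$\cK=e^{S(eA-E)}$, which has norm at most $e^{2J_0Sn}$. Fix $S\le1$ with
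$2J_0S\le c_1/2$. By (\ref{eq:norm}), the event (a) has probability at most
$e^{2\eps n-c_1n/2}$.

For (b), let $F=\exp\{\theta\int_t^{t+S}G(\eta_s)ds\}$, so that
$\cK=e^{S(A+\theta G-E)}$. By Lemma \ref{lem:energy}, the largest eigenvalue of
$A+\theta G-E$ on $N$-particle configurations is at most
$n\{p(\mu,\theta)-p(\mu)\}+o(n)$. By (\ref{eq:deriv}), this is at most
$n\theta(\pi_\rho(g)+\delta/4)$ for a small fixed $\theta>0$ and large $L$.
So (b) has probability at most $e^{2\eps n-S\theta\delta n/4}$.

The numbers $c_1,S,\theta$ do not depend on $\eps$. Choosing $\eps$ small, and
applying the same argument to $-g$, we obtain (i).
Since $\nu$ is $k\Z^d$-invariant, $g(\eta_t)$ and $G(\eta_t)/n$ have the same
expectation, and (ii) follows.

For $T=\infty$, the law of $\eta_t$ is $\psi\cdot U_t\nu/\la\nu,\psi\ra$.
By Jensen's inequality and (\ref{eq:factor}),
\[
H\big({\rm Law}(\eta_t)\,|\,\psi^2\big)
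\le\log\frac{\la\nu,U_{2t}\nu\ra}{\la\nu,\psi\ra^2}\le\eps n .
\]
The future and the stationary process are Markov chains with the same rates, so
their relative entropy equals that of their initial laws. Taking $\eps\le\delta$
proves (iii).
\end{proof}

\noindent{\bf Remark.}
Let $\xi$ be any periodic configuration on $\Z^d$ with density $\rho\in(0,1)$.
Let $\nu^T_t$ be any weak limit point, as $L\to\infty$, of the law of $\eta_t$ under
$\P^T_{\delta_\xi}$. It describes infinitely many RWs started from $\xi$ and
conditioned not to collide up to time $T\le\infty$. By (ii),
\[
\nu^T_t\Rightarrow\pi_\rho\qquad\mbox{as $\min(t,T-t)\to\infty$}.
\]
Thus the infinite system retains nothing of $\xi$ except its density, as was found
in \cite{Kat15,Esa14} for equidistant simple RWs on $\Z$.

\end{document}
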